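# A double-counting proof of the Linnell–Lück–Sauer approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linnell, Lück and Sauer proved that, for an amenable group whose group ring has no zero-divisors, normalized Betti numbers over any field converge along a residual chain to the Ore dimension. We give a one-page proof using a single Følner set, one double count and the rank–nullity formula. It needs no tilings and no auxiliary dimension theory, and it gives an explicit error bound that is independent of the field. We also recover their extension to the virtually torsion-free case.

## 1. Introduction

Throughout, $k$ is a field or a skew field, $G$ is a group, and modules are left modules. A *residual chain* is a sequence $G=G_0\supseteq G_1\supseteq\cdots$ of normal subgroups of finite index with trivial intersection. For a $kG$-module $M$ and a normal subgroup $N$ of finite index, put
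$$
M_N=k\otimes_{kN}M\cong k[G/N]\otimes_{kG}M,
\qquad
\beta_N(M)=\frac{\dim_k M_N}{[G:N]}.
$$
If $kG$ is a subring of a skew field $D$, put
$$
\rho(M)=\dim_D\,(D\otimes_{kG}M).
$$
When $G$ is amenable and $kG$ has no zero-divisors, $kG$ has a skew field of left fractions. For this choice of $D$, the number $\rho(M)$ is the *Ore dimension* $\dim^{\mathrm{Ore}}_{kG}M$.

The following analogue of Lück's approximation theorem [Lü] is the main result of [LLS].

**Theorem A** (Linnell–Lück–Sauer [LLS, Theorem 0.2]). *Let $G$ be a torsion-free amenable group such that $kG$ has no zero-divisors, and let $(G_n)$ be a residual chain.*

*(i) For every finitely presented $kG$-module $M$,*
$$
\dim^{\mathrm{Ore}}_{kG}M=\lim_{n\to\infty}\frac{\dim_k(k\otimes_{kG_n}M)}{[G:G_n]}.
$$

*(ii) For every finite free $kG$-chain complex $C_*$ and every $i\ge0$,*
$$
\dim^{\mathrm{Ore}}_{kG}H_i(C_*)=\lim_{n\to\infty}\frac{\dim_kH_i(k\otimes_{kG_n}C_*)}{[G:G_n]}.
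$$

*(iii) For every finite free $G$-CW-complex $Z$ and every $i\ge0$,*
$$
\dim^{\mathrm{Ore}}_{kG}H_i(Z;k)=\lim_{n\to\infty}\frac{\dim_kH_i(G_n\backslash Z;k)}{[G:G_n]}.
$$

### Previous proofs

After reducing to finitely generated groups, the proof in [LLS] combines three ingredients:

1. Weiss's theorem [We] that the quotients $G/G_n$ have transversals forming a Følner sequence.
2. Elek's dimension function for $kG$-modules and its additivity [El], which rest on the quasi-tiling method of Ornstein and Weiss [OW].
3. A comparison theorem identifying Elek's dimension with the Ore dimension.

Abért, Jaikin-Zapirain and Nikolov [AJN, Theorem 17] give a short proof that the limit in (i) exists for every finitely generated amenable group. They use the Ornstein–Weiss lemma on subadditive functions and Weiss's theorem, which they reprove by an iterated covering argument. They do not identify the limit with the Ore dimension.

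Convergence is also known along arbitrary sofic approximations of an amenable group, again by quasi-tilings. See [Ja], [Gu, Section 4.2] and, in the language of mean length, [LL, Section 5].

All the proofs I know in arbitrary characteristic tile or quasi-tile the finite quotients by Følner sets. Identifying the limit is then a separate step.

### What is new

We obtain the existence and the value of the limit together, from one inequality about a single finite quotient.

**Theorem B.** *Let $kG$ be a subring of a skew field $D$. Let $M=(kG)^s/L$, where $L$ is generated by finitely many vectors whose coordinates are supported in a finite set $S\subseteq G$ with $1\in S$. Let $N$ be a normal subgroup of finite index, and let $F\subseteq G$ be any nonempty finite set that maps injectively to $G/N$. Then*
$$
|\beta_N(M)-\rho(M)|\le s\left(\frac{|FS|}{|F|}-1\right).
$$

The set $F$ need not tile anything, so one Følner set serves for all sufficiently deep quotients. None of the three ingredients above is used or reproved, and $G$ need not be finitely generated or countable. To my knowledge, this inequality and the resulting proof of Theorem A are new.

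The counting step, Lemma 1(b) below, has well-known precedents. It is a linear instance of Shearer's inequality [CGFS]. Inequalities of that kind give "infimum rules" for limits along Følner sets, both for entropy [DFR] and for rank functions [JL, Section 6]. Averaging the translates of one basis is the standard argument that group codes are balanced; see [FL, Section 4]. An asymptotic relative for $\mathbb ZG$-modules is the theorem of Liang and Yan [LY] that sofic mean rank is at most naive mean rank.

The observation made here is that $\beta_N$ and $\rho$ satisfy the *same* upper bound, and that applying this bound to both $M$ and $L$ forces them together.

### Background used

We use amenability in the form of Følner's criterion [Fø]: for every finite $S\subseteq G$ and every $\varepsilon>0$, there is a nonempty finite $F\subseteq G$ with $|FS|\le(1+\varepsilon)|F|$.

We also use the basic facts on Ore localization [St, Chapter II]. If the non-zero-divisors of a ring $R$ satisfy the left Ore condition, then $R$ embeds in its ring of left fractions $A$. The functor $A\otimes_R-$ is exact, and every element of $A\otimes_RM$ has the form $a^{-1}\otimes m$. If $R$ is a domain, then $A$ is a skew field.

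For completeness, here is Tamari's classical argument that the Ore condition holds in Theorem A. Write $k[F]$ for the $k$-span of $F$ in $kG$. Given nonzero $a,b\in kG$ supported in $S$, choose $F$ with $|FS|<2|F|$. The map $k[F]^2\to k[FS]$, $(u,v)\mapsto ua-vb$, has nonzero kernel. Since $kG$ is a domain, this gives $ua=vb$ with $u,v\neq0$.

## 2. Proof of Theorems A and B

For a subset $X$ of a $kG$-module and $F\subseteq G$, let $\langle FX\rangle$ be the $k$-span of $\{fx: f\in F,\ x\in X\}$.

**Lemma 1.** *Let $M$ be a $kG$-module generated by a finite set $X$, and let $F\subseteq G$ be finite and nonempty.*

*(a) If $kG$ is a subring of a skew field $D$, then $\rho(M)\le\dim_k\langle FX\rangle/|F|$.*

*(b) If $N$ is a normal subgroup of finite index and $F$ maps injectively to $G/N$, then $\beta_N(M)\le\dim_k\langle FX\rangle/|F|$.*

*Proof.* (a) The vectors $1\otimes x$ with $x\in X$ span $D\otimes_{kG}M$. Choose $X_0\subseteq X$ indexing a basis. Since $kG\subseteq D$, the set $X_0$ is linearly independent over $kG$. Hence the $|F|\,\rho(M)$ vectors $fx$ with $(f,x)\in F\times X_0$ are linearly independent over $k$.

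(b) Put $Q=G/N$, and denote images in $Q$ and in $M_N$ by bars. The vectors $q\bar x$ with $(q,x)\in Q\times X$ span $M_N$ over $k$. Choose $B\subseteq Q\times X$ indexing a basis. For $q\in Q$, let
$$
B_q=\{(f,x)\in F\times X:\ (q\bar f,x)\in B\}.
$$
Since $F$ injects into $Q$, the $k$-linear map $M\to M_N$, $m\mapsto q\bar m$, sends the vectors $fx$ with $(f,x)\in B_q$ to distinct members of the basis. These vectors are therefore linearly independent, so $|B_q|\le\dim_k\langle FX\rangle$.

For each $f\in F$, the map $q\mapsto q\bar f$ permutes $Q$. Consequently
$$
|F|\,|B|=\sum_{q\in Q}|B_q|\le|Q|\dim_k\langle FX\rangle .
$$
As $\beta_N(M)=|B|/|Q|$, this proves (b). ∎

**Proof of Theorem B.** Let $X\subseteq M$ be the image of the standard basis of $(kG)^s$, and let $Y\subseteq k[S]^s$ be a finite generating set of $L$. Restrict the quotient map $(kG)^s\to M$ to the subspace $k[FS]^s$. The image of this restriction contains $\langle FX\rangle$, and its kernel contains $\langle FY\rangle$. By rank–nullity,
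$$
\dim_k\langle FX\rangle+\dim_k\langle FY\rangle\le s\,|FS|. \tag{1}
$$
Tensor products preserve exactness of $L\to(kG)^s\to M\to0$. So both $\delta=\rho$ and $\delta=\beta_N$ satisfy
$$
\delta(M)+\delta(L)\ge s. \tag{2}
$$
Now let $\delta,\delta'$ be $\rho,\beta_N$ in either order. Apply (2), then Lemma 1 to both $M$ and $L$, and then (1):
$$
\begin{aligned}
\delta(M)-\delta'(M)
&\le\delta(M)+\delta'(L)-s\\
&\le\frac{\dim_k\langle FX\rangle+\dim_k\langle FY\rangle}{|F|}-s
\;\le\; s\left(\frac{|FS|}{|F|}-1\right).\qquad∎
\end{aligned}
$$

**Proof of Theorem A.** Let $D$ be the skew field of left fractions of $kG$.

(i) Present $M$ as in Theorem B. Given $\varepsilon>0$, choose $F$ with $|FS|\le(1+\varepsilon)|F|$. For all large $n$, the subgroup $G_n$ misses the finite set $F^{-1}F\setminus\{1\}$, so $F$ injects into $G/G_n$. Theorem B then gives $|\beta_{G_n}(M)-\rho(M)|\le s\varepsilon$.

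(ii) Every complex $(V_*,\partial_*)$ of finite-dimensional vector spaces over a skew field satisfies
$$
\dim H_i(V_*)=\dim\operatorname{coker}\partial_{i+1}+\dim\operatorname{coker}\partial_i-\dim V_{i-1}. \tag{3}
$$
Let $c_*$ be the differential of $C_*$. Tensor products commute with cokernels, so (3) gives
$$
\frac{\dim_kH_i(k\otimes_{kG_n}C_*)}{[G:G_n]}
=\beta_{G_n}(\operatorname{coker}c_{i+1})+\beta_{G_n}(\operatorname{coker}c_i)-\beta_{G_n}(C_{i-1}).
$$
The three modules on the right are finitely presented. By (i) and (3), the right side tends to $\dim_DH_i(D\otimes_{kG}C_*)$. This equals $\rho(H_i(C_*))$ because localization is exact.

(iii) Apply (ii) to the cellular chain complex $C_*(Z;k)$, using $k\otimes_{kG_n}C_*(Z;k)\cong C_*(G_n\backslash Z;k)$. ∎

This completes the proof of the main theorem. The remaining sections derive the other two approximation theorems of [LLS] by the same argument.

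## 3. The virtually torsion-free extension

Suppose that $G$ has a subgroup $E$ of finite index such that $kE$ is left Goldie and $E$ has no nontrivial finite normal subgroup.

We recall the definition of the virtual Ore dimension from [LLS, Section 5]. The ring $kE$ is prime [P2, Lecture 4, Corollary 5]. By Goldie's theorem [P1, Theorem 4.10, p. 456], it has a ring of left fractions $A$, which is a ring of $d\times d$ matrices over a skew field for some $d$. The *virtual Ore dimension* of a $kG$-module $M$ is
$$
\nu(M)=\frac{\operatorname{length}_A(A\otimes_{kE}M)}{d\,[G:E]}.
$$
These two cited results are already needed to state the next theorem.

**Theorem C** ([LLS, Theorem 5.3]). *Let $G$ be an amenable group with a subgroup $E$ as above, and let $(G_n)$ be a residual chain. Then (i)–(iii) of Theorem A hold with $\nu$ in place of $\dim^{\mathrm{Ore}}_{kG}$.*

Only Lemma 1(a) needs adjusting.

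**Lemma 2.** *Let $M$ be a $kG$-module generated by a finite set $X$. There is a finite set $T\subseteq G$ containing $1$ such that, for every nonempty finite $F\subseteq G$,*
$$
\nu(M)\le\frac{\dim_k\langle FTX\rangle}{|F|}.
$$

*Proof.* Since $M$ is finitely generated over $kE$, the length $\ell$ of $A\otimes_{kE}M$ is finite. Every $A$-module is a direct sum of copies of one simple module, and $A$ itself has length $d$. Hence $A\otimes_{kE}M^d$ is free of rank $\ell$. Multiplying each basis vector by its denominator, we obtain a basis $1\otimes z_1,\dots,1\otimes z_\ell$ with $z_j\in M^d$.

The $z_j$ are linearly independent over $kE$. So for each coset $gE$, the vectors $hz_j$ with $h\in gE$ and $1\le j\le\ell$ are linearly independent over $k$. Choose a finite set $T\ni1$ such that every $z_j$ lies in $\langle TX\rangle^d$.

Given $F$, some coset $gE$ contains at least $|F|/[G:E]$ of its elements. The independent vectors $fz_j$ with $f\in F\cap gE$ lie in $\langle FTX\rangle^d$. Therefore
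$$
\frac{\ell\,|F|}{[G:E]}\le d\,\dim_k\langle FTX\rangle .\qquad∎
$$

**Proof of Theorem C.** Take $M,L,X,Y,S$ as in the proof of Theorem B. By taking a union, choose one set $T$ that satisfies Lemma 2 for both $(M,X)$ and $(L,Y)$. If $F$ injects into $G/N$, then $\beta_N$ satisfies the same two upper bounds as $\nu$, by Lemma 1(b) and because $1\in T$. Since $\nu(kG)=1$, right exactness gives (2) for $\nu$.

Let $\delta,\delta'$ be $\nu,\beta_N$ in either order. Using (1) with $FT$ in place of $F$, we get
$$
\delta(M)-\delta'(M)
\le\frac{\dim_k\langle FTX\rangle+\dim_k\langle FTY\rangle}{|F|}-s
\le s\left(\frac{|FTS|}{|F|}-1\right).
$$
Følner's criterion for the finite set $TS$ now gives (i). Parts (ii) and (iii) follow as before, because (3) also holds for lengths of $A$-modules and $A\otimes_{kE}-$ is exact. ∎

## 4. Two complements

**Arbitrary amenable groups.** Lemma 1(b), inequality (1), and inequality (2) for $\beta_N$ require no hypothesis on $kG$. Keep the notation of the proof of Theorem B, and put $\mu(F)=\dim_k\langle FX\rangle/|F|$. Whenever $F$ injects into $G/N$, these three statements give
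$$
\mu(F)-s\left(\frac{|FS|}{|F|}-1\right)
\le s-\frac{\dim_k\langle FY\rangle}{|F|}
\le\beta_N(M)\le\mu(F). \tag{4}
$$
Let $G$ be any amenable group with a residual chain, and let $F_j$ be nonempty finite sets with $|F_jS|/|F_j|\to1$. For each $j$, the lower and upper limits of $\beta_{G_n}(M)$ lie between the outer terms of (4) for $F=F_j$. Hence both limits below exist, and
$$
\lim_{n\to\infty}\beta_{G_n}(M)=\lim_{j\to\infty}\frac{\dim_k\langle F_jX\rangle}{|F_j|}.
$$
The right side is Elek's dimension of $M$, which is defined using the $k$-duals of the spaces $\langle F_jX\rangle$. This recovers [LLS, Theorem 2.1] and [AJN, Theorem 17].

**Equality can occur in Theorem B.** Let $G=\langle t\rangle$ be infinite cyclic and $M=(kG/(t-1))^s$. Take $S=\{1,t\}$, $N=\langle t^n\rangle$ and $F=\{1,t,\dots,t^{n-1}\}$. Then $\rho(M)=0$, and
$$
\beta_N(M)=\frac sn=s\left(\frac{|FS|}{|F|}-1\right).
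$$

## References

[AJN] M. Abért, A. Jaikin-Zapirain, N. Nikolov, *The rank gradient from a combinatorial viewpoint*, Groups Geom. Dyn. 5 (2011), 213–230. Numbering as in arXiv:math/0701925.

[CGFS] F. R. K. Chung, R. L. Graham, P. Frankl, J. B. Shearer, *Some intersection theorems for ordered sets and graphs*, J. Combin. Theory Ser. A 43 (1986), 23–37.

[DFR] T. Downarowicz, B. Frej, P.-P. Romagnoli, *Shearer's inequality and infimum rule for Shannon entropy and topological entropy*, arXiv:1502.07459.

[El] G. Elek, *The rank of finitely generated modules over group algebras*, Proc. Amer. Math. Soc. 131 (2003), 3477–3485.

[FL] Y. Fan, L. Lin, *Asymptotic properties of quasi-group codes*, arXiv:2203.00958.

[Fø] E. Følner, *On groups with full Banach mean value*, Math. Scand. 3 (1955), 243–254.

[Gu] L. Guerrero Sánchez, *Quasitilings and applications*, arXiv:1911.08951.

[Ja] A. Jaikin-Zapirain, *$L^2$-Betti numbers and their analogues in positive characteristic*, in: Groups St Andrews 2017 in Birmingham, Cambridge Univ. Press, 2019.

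[JL] B. Jiang, H. Li, *Sylvester rank functions for amenable normal extensions*, arXiv:2002.12522.

[LL] H. Li, B. Liang, *Sofic mean length*, Adv. Math. 353 (2019), 802–858; arXiv:1510.07655.

[LLS] P. Linnell, W. Lück, R. Sauer, *The limit of $\mathbb F_p$-Betti numbers of a tower of finite covers with amenable fundamental groups*, Proc. Amer. Math. Soc. 139 (2011), 421–434. Numbering as in arXiv:1003.0434v1.

[Lü] W. Lück, *Approximating $L^2$-invariants by their finite-dimensional analogues*, Geom. Funct. Anal. 4 (1994), 455–481.

[LY] B. Liang, K. Yan, *Naive mean dimension*, arXiv:2410.12528.

[OW] D. S. Ornstein, B. Weiss, *Entropy and isomorphism theorems for actions of amenable groups*, J. Analyse Math. 48 (1987), 1–141.

[P1] D. S. Passman, *The Algebraic Structure of Group Rings*, Wiley-Interscience, 1977.

[P2] D. S. Passman, *Group Rings, Crossed Products and Galois Theory*, CBMS Regional Conf. Ser. in Math. 64, Amer. Math. Soc., 1986.

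[St] B. Stenström, *Rings of Quotients*, Grundlehren Math. Wiss. 217, Springer, 1975.

[We] B. Weiss, *Monotileable amenable groups*, Amer. Math. Soc. Transl. Ser. 2, 202 (2001), 257–262.
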